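\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\def\mn{\medskip\noindent}
\def\ep{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\TT{\mathcal{T}}
\def\Gab{G_{\mathrm{ab}}}
\def\dtv{d_{\mathrm{TV}}}
\def\Unif{\mathrm{Unif}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}

\title[Explicit Cayley graphs with cutoff at the entropic time]{Cutoff at the entropic time for explicit Cayley graphs of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite nilpotent groups $G$ of diverging size and bounded rank and step, with $1\ll k\lesssim\log|G|$ generators. When the generators are random, simple random walk on the Cayley graph is known to exhibit cutoff at the entropic time, and no choice of $k$ generators mixes faster. Finding an explicit choice with this behavior has been an open problem, including for cyclic groups of prime order. We give such a choice for every $G$ and $k$ in this range. It involves no search over candidate generators and can be computed in time polynomial in $\log|G|$.

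The main step does not refer to the group. We write down $k$ integers for which the law of the associated walk on $\ZZ$ is almost invariant under all translations of size up to $e^{H-o(k)}$, where $H$ is the entropy of the walk on $\ZZ^k$. This range is optimal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Objectives of Paper}

We study simple random walk on the Cayley graph of a finite nilpotent group $G$ with $k$ generators. Its projection to the abelianization $\Gab=G/[G,G]$ is a function of the signed number of uses of each generator, and these numbers form a random walk $W$ on $\ZZ^k$. So the walk cannot mix before the entropy of $W$ reaches $\log|\Gab|$. The moment at which this happens is the \emph{entropic time}. We construct generators for which this lower bound is attained.

\subsubsection{Motivations}\

\mn
\textit{Explicit generators.}
For $1\ll k\lesssim\log|G|$ and bounded rank, almost every choice of $k$ generators gives cutoff at the entropic time. This was proved by Hermon and Olesker-Taylor \cite{HOT} for abelian groups and by Hermon and Huang \cite{HH} for nilpotent groups of bounded step. Both proofs average over the generators and do not identify any particular choice that works. The problem of finding one is posed in \cite{HOT}, following a question of Diaconis. It is recorded in \cite[\S 1.1.1]{HH} as open even for $\ZZ_p$ with $p$ prime.

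\mn
\textit{Two obstacles.}
Take $G=\ZZ_n$ and $1\ll k\ll\log n$. The entropic time is then asymptotic to $kn^{2/k}/(2\pi e)$.

First, the usual $L^2$ bound cannot reach this time for any generators. Two independent copies of $W$ coincide at time $ks$ with probability $((4\pi+o(1))s)^{-k/2}$ as $s\to\infty$. Hence the $L^2$ mixing time is at least $(1-o(1))kn^{2/k}/(4\pi)$, which is larger by the factor $e/2$.

Second, when $k\ll\sqrt{\log n}$, replacing $k$ by $k-1$ multiplies the entropic time by a diverging factor. In this range not even one generator can be set aside to repair a defect of the others.

\subsubsection{Objectives}\

\mn
\textbf{(i) Attain the entropic time with explicit generators.} We do so for all nilpotent groups of bounded rank and step, throughout the range $1\ll k\lesssim\log|G|$.

\mn
\textbf{(ii) Separate the construction from the arithmetic of the group.} The main construction takes place in $\ZZ$. Each list of integers that it produces serves a whole range of moduli.

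\subsection{Definitions and Notation}

Let $G_1=G$ and $G_{\ell+1}=[G_\ell,G]$, where $[x,y]=x^{-1}y^{-1}xy$. The \emph{step} $L$ of $G$ is the least integer with $G_{L+1}$ trivial. The \emph{rank} $r$ is the least size of a generating set. Fix $g_1,\dots,g_r\in G$ whose images are the standard generators in a decomposition
$$\Gab\cong\ZZ_{n_1}\oplus\cdots\oplus\ZZ_{n_r},\qquad n_1\le\cdots\le n_r.$$
Since $G$ is nilpotent, these elements generate $G$.

\mn
\textbf{Random walk on Cayley graphs.} Given a list $Z_1,\dots,Z_k\in G$, the walk $(X_t)_{t\ge0}$ starts at the identity and jumps at rate $1$. At each jump it is multiplied on the right by $Z_i^{\pm1}$, with the index and the sign uniform. As in \cite{HH,HOT}, the list may contain repetitions and the identity. We write $d(t)$ for the total variation distance between the law of $X_t$ and the uniform law. A sequence of walks exhibits \emph{cutoff at time} $t_*$ if $d((1-\ep)t_*)\to1$ and $d((1+\ep)t_*)\to0$ for each fixed $\ep\in(0,1)$.

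Let $\nu_s$ be the law at time $s$ of rate $1$ simple random walk on $\ZZ$, and let $h(s)$ be its entropy. At time $ks$ the signed counts $W_1,\dots,W_k$ of the generators are independent with law $\nu_s$.

\begin{definition}
The entropic time is $t_0(k,n):=ks_0$, where $s_0$ solves $kh(s_0)=\log n$.
\end{definition}

\mn
\textbf{Notation.} We write $a\ll b$, $a\lesssim b$ and $a\asymp b$ for $a=o(b)$, $a=O(b)$ and $a\lesssim b\lesssim a$. The total variation distance between the laws of two random variables is $\dtv(X,X')$. For $\theta\in\RR$, the fractional part is $\{\theta\}$ and the distance to the nearest integer is $\|\theta\|$. We put
$$E_k:=k/(\log k)^{1/10}.$$

\mn
\textbf{Assumptions.} Throughout, $r,L\asymp1$, $k\to\infty$, and inequalities are claimed only for large $k$. Since $|G|\le|\Gab|^{2r^L}$ (see \cite[\S 2.1]{HH}), we have $\log|G|\asymp\log|\Gab|$. In particular, $k\lesssim\log|G|$ implies that $t_0(k,|\Gab|)/k\gtrsim1$.

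\subsection{Overview of Main Results}

\subsubsection{Cutoff for Explicit Generators}

\begin{theorem}\label{main}
Let $G$ be a finite nilpotent group with $r,L\asymp1$, and let $1\ll k\lesssim\log|G|$. For the $k$ generators constructed below, the random walk exhibits cutoff at time $t_0(k,|\Gab|)$. For every list of $k$ elements of $G$ and every fixed $\ep\in(0,1)$ we have $d((1-\ep)t_0(k,|\Gab|))\to1$, so these generators are asymptotically the fastest possible.
\end{theorem}

The lower bound is known \cite{HH,HOT}. The new part is the construction.

\begin{remark}
Each generator is either a product $g_1^{x_1}\cdots g_r^{x_r}$ or a power of an iterated commutator of $g_1,\dots,g_r$. The exponents are given by formulas in $k,n_1,\dots,n_r,|G|,L$ and small primes. They can be computed deterministically in time polynomial in $\log|G|$; see Remark \ref{computation}.
\end{remark}

\begin{remark}
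The assumption $k\gg1$ is necessary for cutoff, by Diaconis and Saloff-Coste \cite{DSC}. We do not treat unbounded rank or step. Nor do we treat $k\gg\log|G|$, where random generators give cutoff at $\max\{t_0(k,|\Gab|),\log_k|G|\}$ as long as $\log k\ll\log|G|$ \cite{HH}.
\end{remark}

\subsubsection{Almost Translation Invariant Walks on the Integers}

\begin{theorem}\label{integers}
Fix $s_*>0$. For $s\ge s_*$ let $z_1,\dots,z_k$ be the integers of Definition \ref{construction}. Let $X=\sum_{i\le k}z_iW_i$, where the $W_i$ are independent with law $\nu_s$. Then, uniformly in $s\ge s_*$,
$$\max\big\{\dtv(X+x,X):\ x\in\ZZ,\ |x|\le e^{kh(s)-E_k}\big\}=O\big((\log k)^{-1/2}\big).$$
\end{theorem}

Consequently the same $k$ integers mix $\ZZ_n$ by time $ks$ for every $n\le e^{kh(s)-E_k}$. The argument of Section \ref{lower} shows that no integers can do this for $n\ge e^{kh(s)+\ep k}$.

\subsubsection{Our Methodology}\

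\mn
\textbf{(i) Small scales: concatenation.} We split the coordinates of $W$ into short cells and hash each cell modulo a small prime. The cells are so short that every possible linear hash is used many times, so most cells receive a good one. We then combine the results with pairwise coprime denominators in the circle $\RR/\ZZ$. Every large finite subgroup of the circle is equidistributed, so we do not need to know which hashes were good.

\mn
\textbf{(ii) Large scales: a linear recursion.} When $s$ is large, one coordinate carries too much entropy for step (i). We then pass from the weights $y_i$ of step (i) to $z_i=Nz_{i-1}+y_i$, with $N$ slightly smaller than $\sqrt s$. Each coordinate supplies one base $N$ digit, and step (i) extracts what remains. Auxiliary coordinates also supply their digit, which removes the second obstacle above.

\mn
\textbf{(iii) The commutator subgroup.} For small $k$ we use the known reduction to $\Gab$. For larger $k$ we add $o(k)$ explicit generators whose commutators randomize $[G,G]$. The labels drawn by the walk itself supply the averaging that the random generators supply in \cite{HH}.

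\subsection{Historic Overview}

\subsubsection{Random Generators}
Aldous and Diaconis conjectured that random Cayley graphs exhibit cutoff when $k\gg\log|G|$ and $\log k\ll\log|G|$; see \cite{HOT} for the history. Zhu \cite{Zhu} recently proved this for all finite groups. For fewer generators, Hough \cite{Hough} studied $\ZZ_p$, and \cite{HOT,HH} developed the entropic method. From these two papers we take the lower bound and the truncation to typical values of $W$. From \cite{HH} we also take the strategy of working along the lower central series.

\subsubsection{Deterministic Generators}
Hough \cite{Hough} proved cutoff on $\ZZ_p$ for the powers of $2$, at a time which is not the entropic time. Hermon, Huang and Salez \cite{HHS} and Blachar, Hermon and Salez \cite{BHS} proved that, under degree conditions, cutoff on nilpotent and on abelian groups is equivalent to $t_{\mathrm{rel}}\ll t_{\mathrm{mix}}$. These criteria apply to explicit generators, but they do not give generators that mix at the entropic time.

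Ajtai, Iwaniec, Koml\'os, Pintz and Szemer\'edi \cite{AIKPS} constructed circulant expanders of nearly logarithmic degree, and Sherstov \cite{Sherstov} reached degree $O(\log n)$. The latter graphs have the optimal mixing time up to a constant factor.

\subsubsection{Derandomization}
Several ingredients are borrowed from coding theory. Concatenation is due to Forney \cite{Forney}, and the use of every inner code at once to Justesen \cite{Justesen}. Lemma \ref{hash} is a form of the leftover hash lemma \cite{ILL}. Our outer layer is a Chinese remainder code (see \cite{GRS}), and transferring sets from small moduli to a large one is the main idea of \cite{AIKPS}. The recursion in (ii) resembles the approximation of lattices by lattices with cyclic quotient \cite{PS}.

\section{Explicit Generators on the Integers}\label{sec:Z}

In this section $s\ge s_*$, and constants may depend on $s_*$.

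\subsection{Preliminaries}

\begin{lemma}\label{oneD}
Let $W,W_1,W_2,\dots$ be independent with law $\nu_s$.
\begin{enumerate}
\item[(i)] For all $s>0$ and $x\in\ZZ$, we have $\nu_s(x)\le s^{-1/2}$ and $\dtv(W+x,W)\le|x|s^{-1/2}$.
\item[(ii)] We have $0\le h(s)-\frac12\log s\le C$. The sum $I=-\sum_{i\le j}\log\nu_s(W_i)$ has variance at most $Cj$, and $\P(I\le jh(s)-x)\le e^{-x^2/(Cj)}$ for $x\ge0$.
\item[(iii)] For each $\ep>0$, $\inf_{s\ge s_*}\big(h((1+\ep)s)-h(s)\big)>0$.
\item[(iv)] For each integer $N\ge1$, $\nu_s$ is within total variation distance $2^{-\floor{s/(16N^2)}}$ of a law of the form $\Unif\{0,\dots,N-1\}*\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The law $\nu_s$ is that of a difference of two independent Poisson variables of equal mean. It is therefore symmetric and log-concave, and so non-increasing in $|x|$. Hence
$$\dtv(W+1,W)=\nu_s(0)=\int_{-1/2}^{1/2}e^{-s(1-\cos2\pi\theta)}\,d\theta\le\int_\RR e^{-8s\theta^2}d\theta\le s^{-1/2}.$$

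(ii) The variable $\xi=-\log(\sqrt s\,\nu_s(W))$ is non-negative by (i). By Cauchy--Schwarz with weights $1+x^2/s$,
$$\E e^{\xi/2}=s^{-1/4}\sum_x\nu_s(x)^{1/2}\le\big(2s^{-1/2}(1+\pi\sqrt s)\big)^{1/2}\le C.$$
Thus $\E\xi^2\le C$, which gives the first two claims. The tail bound follows from Chernoff's inequality and $\E e^{-\lambda\xi}\le\exp(-\lambda\E\xi+\lambda^2\E\xi^2/2)$ for $\lambda\ge0$.

(iii) The function $h$ is continuous and strictly increasing, and $h(s)=\frac12\log(2\pi es)+O(s^{-1/4})$ as $s\to\infty$; see \cite[\S A]{HOTsupp}.

(iv) Let $\nu=\nu_{16N^2}$. Write $\nu=\alpha+\alpha'$, where $\alpha$ equals the minimum of $\nu$ on each interval $[jN,(j+1)N)$. Then $\alpha$ has $\Unif\{0,\dots,N-1\}$ as a convolution factor. The mass of $\alpha'\ge0$ is at most
$$N\sum_x|\nu(x+1)-\nu(x)|=2N\nu(0)\le1/2.$$
Now put $j=\floor{s/(16N^2)}$ and expand $\nu_s=(\alpha+\alpha')^{*j}*\nu_{s-16jN^2}$. Only one term has no factor $\alpha$, and its mass is at most $2^{-j}$.
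\end{proof}

For discrete random variables $X$ and $Y$, with $X$ in an abelian group, define
$$\Delta_x(X|Y):=\dtv\big((Y,X+x),(Y,X)\big).$$
If $X$ is an integer, let $U$ be uniform on $\ZZ_q$ and independent of $Y$, and define
$$D_q(X|Y):=\dtv\big((Y,X\bmod q),(Y,U)\big).$$
We omit $Y$ when it is constant. We use the following facts without comment.
\begin{itemize}
\item $\Delta_{-x}=\Delta_x$, $\Delta_{x+x'}\le\Delta_x+\Delta_{x'}$, and $\Delta_x(X)\le\Delta_x(X|Y)$.
\item If $(X',Y')$ is independent of $(X,Y)$, $\psi$ is a homomorphism and $F$ is any function, then $\Delta_{\psi(x)}\big(\psi(X)+X'+F(Y,Y')\,|\,Y,Y'\big)\le\Delta_x(X|Y)$.
\item $D_q(X|Y)\le\max_{0\le x<q}\Delta_x(X|Y)$, by averaging over $x$. Likewise, on a finite group the distance of $X$ from uniform is at most $\max_x\Delta_x(X)$.
\end{itemize}

The next lemma turns uniformity modulo $M$ into invariance in $\ZZ$.

\begin{lemma}\label{carry}
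Let $M,K\ge1$ be integers. Let $(Y,H,Z)$, $(Y_0,T_0)$ and $(Y_1,T_1)$ be independent, with $H,T_0,T_1\in\ZZ$ and $Z\in\{0,\dots,M-1\}$. Suppose that
\begin{enumerate}
\item[(a)] $D_M(Z|Y)\le\delta$;
\item[(b)] with probability at least $1-\delta$, $H=Z+u_0+Mu_1$ for some integers $|u_0|,|u_1|\le K$;
\item[(c)] $\Delta_x(T_i|Y_i)\le\delta$ for $|x|\le2K+1$ and $i=0,1$.
\end{enumerate}
Then $\Delta_x(T_0+H+MT_1\,|\,Y,Y_0,Y_1)\le6\delta$ for $0\le x<M$. If (b) holds with $u_0=0$, then $T_0$ may be omitted.
\end{lemma}

\begin{proof}
By (a), we can couple $(Y,H,Z)$ with a copy so that $Y'=Y$ and $Z'\equiv Z+x\pmod M$ outside probability $2\delta$. By (b), outside total probability $4\delta$ we also have $H+x-H'=v_0+Mv_1$ with $|v_0|,|v_1|\le2K+1$.

Conditionally on these variables, couple each $(Y_i,T_i)$ with a copy, independently for $i=0,1$. By (c) we can arrange that $Y_i'=Y_i$ and $T'_i=T_i+v_i$ outside probability $\delta$ each. The marginals of these couplings do not depend on the conditioning, so the primed variables have the correct joint law. Outside probability $6\delta$ we obtain $T_0'+H'+MT_1'=T_0+H+MT_1+x$. If $u_0=0$ in (b), we can take $v_0=0$.
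\end{proof}

Invariance at one scale allows us to ignore errors of that size at the next scale. No independence is needed for this.

\begin{lemma}\label{boot}
Let $X$ be integer valued, $K\ge1$ an integer and $0<\delta\le1$. Suppose that $\Delta_y(X)\le\delta$ for $|y|\le K$. If $X$ can be coupled with a copy $X'$ so that $\P(|X'-X-x|>K)\le\delta$, then $\Delta_x(X)\le6\sqrt\delta$.
\end{lemma}

\begin{proof}
Put $\omega=\ceil{\delta^{-1/2}}$, and let $T$ be an independent uniform variable on $\{0,\dots,\omega K-1\}$. Then $\dtv(X+T,X)\le\omega\delta$ and $\dtv(X+x+T,X'+T)\le\delta+1/\omega$. Hence $\Delta_x(X)\le2\omega\delta+\delta+1/\omega\le6\sqrt\delta$.
\end{proof}

The last lemma is the outer code. Its inputs need to be close to uniform only on average.

\begin{lemma}\label{crt}
Let $q_1,\dots,q_B\in[2,Q]$ be pairwise coprime. Let $\Gamma\ge0$ and $1\le M\le Q^{-\Gamma}\prod_jq_j$ be integers. Let $(Y_j,A_j)$, $j\le B$, be independent pairs with $A_j\in\ZZ$. Then $Z=\floor{M\{\sum_jA_j/q_j\}}$ satisfies
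$$D_M(Z|Y_1,\dots,Y_B)\le2^{-\Gamma}\prod_{j\le B}\big(1+4D_{q_j}(A_j|Y_j)\big).$$
\end{lemma}

\begin{proof}
By conditioning and independence we may assume that the $Y_j$ are constant. Put $\ep_j=D_{q_j}(A_j)$. Write the law of $A_j/q_j$ in $\RR/\ZZ$ as $\pi_j+\rho_j$, where $\pi_j$ is uniform on the subgroup of order $q_j$ and $\|\rho_j\|_1=2\ep_j$.

For a signed measure $\rho$ on the circle, let $\Phi(\rho)$ be its image under $\theta\mapsto\floor{M\{\theta\}}$, minus its total mass times the uniform law. The map $\Phi$ is linear. A coset of the subgroup of order $P$ meets each arc $[i/M,(i+1)/M)$ in $P/M$ points, up to an error of at most $1$. So the uniform law $\rho$ on such a coset satisfies $\|\Phi(\rho)\|_1\le\min\{2,M/P\}$.

Expand the convolution of the measures $\pi_j+\rho_j$, and consider the term that uses $\rho_j$ exactly for $j\in S$. By coprimality, it is a signed combination of uniform laws on cosets of the subgroup of order
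$$P=\prod_{j\notin S}q_j\ge MQ^{\Gamma-|S|}.$$
The total weight of this combination is at most $\prod_{j\in S}2\ep_j$. Since $\min\{2,Q^{|S|-\Gamma}\}\le2^{1+|S|-\Gamma}$, summing over $S$ gives
$$2D_M(Z)\le2^{1-\Gamma}\prod_j(1+4\ep_j).\qedhere$$
\end{proof}

\subsection{The Construction}

The following parameters are used only in Section \ref{sec:Z}:
$$\Lambda=\ceil{\log k},\qquad b=\floor{\Lambda^{1/3}},\qquad m=\Lambda^6,\qquad J=4\Lambda,\qquad R=\ceil{\Lambda^4/s}.$$
Let $N=\floor{\sqrt s/\Lambda^2}$ if $s\ge4\Lambda^4$, and let $N=0$ otherwise. In the first case $N\ge2$ and $R=1$. Put $\bar N=\max\{N,1\}$ and $\eta=h(s)-\log\bar N$. By Lemma \ref{oneD}(ii),
\begin{equation}\label{eta}
\sqrt s/\bar N\le2\Lambda^2\qquad\text{and}\qquad1\lesssim\eta\lesssim\log\Lambda.
\end{equation}
Let $p$ be the largest prime not exceeding $\exp(b\eta-3b^{2/3})$, and let $Q=p^m$. By Bertrand's postulate, $\log p=b\eta-O(b^{2/3})$. So $p$ exceeds every fixed power of $\Lambda$, while $p^b=k^{o(1)}$.

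We build lists of integers from consecutive pieces called \emph{cells}.
\begin{itemize}
\item The \emph{ruler} consists of the $J$ cells $(0,2^i,\dots,2^i)$, $0\le i<J$, each of length $R+1$.
\item For $c\in\{0,\dots,p-1\}^b$, the \emph{block with seed $c$} consists of the $m$ cells
$$(0,p^lc_1,\dots,p^lc_b),\qquad0\le l<m,$$
followed by the ruler multiplied by $Q$.
\end{itemize}
The ruler has length $O(\Lambda^5)$, so a block has length $mb(1+O(1/b))$. Set
$$B=\Big\lfloor\frac{k-1-2J(R+1)}{m(b+1)+J(R+1)}\Big\rfloor,\qquad\Gamma=\ceil{B/\sqrt\Lambda}.$$
For $j\le B$, let $c(j)$ consist of the last $b$ digits of $j$ in base $p$. Let $q_j$ be the largest power of the $j$-th prime not exceeding $Q$. That prime is at most $k^2\le Q$, so $q_j\ge\max\{2,Q/k^2\}$. Put
$$M=\Big\lfloor Q^{-\Gamma}\prod_{j\le B}q_j\Big\rfloor.$$

\begin{definition}\label{construction}
Let $(y_1,\dots,y_k)$ be the concatenation of
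\begin{enumerate}
\item the one-entry cell $(M)$;
\item the ruler, and the ruler multiplied by $M$;
\item for $j=1,\dots,B$, the block with seed $c(j)$, with each entry $x$ replaced by $\floor{M\{x/q_j\}}$;
\item as many one-entry cells $(0)$ as are needed to reach length $k$.
\end{enumerate}
Define $z_1=y_1$ and $z_i=Nz_{i-1}+y_i$ for $2\le i\le k$.
\end{definition}

When $s<4\Lambda^4$, for instance when $s\asymp1$, we simply have $z_i=y_i$.

\subsection{Proof of Theorem \ref{integers}}

We treat small and large translations separately. Recall that $X=\sum_iz_iW_i$.

\begin{prop}\label{fine}
We have $\Delta_x(X)=O(1/\Lambda)$ uniformly for $|x|<2^JM$.
\end{prop}

\begin{prop}\label{coarse}
If $N\ge2$, then $\Delta_x(X)=O(\Lambda^{-1/2})$ uniformly for $|x|\le MN^k/\Lambda$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{integers} given Propositions \ref{fine} and \ref{coarse}]
In both cases the required bound holds for $|x|\le M\bar N^k/\Lambda$. It remains to estimate $M$. We have
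$$B-\Gamma=\frac k{mb}\big(1+O(1/b)\big)\qquad\text{and}\qquad\log Q=mb\big(\eta-O(b^{-1/3})\big).$$
Using \eqref{eta}, we get
$$\log M\ge(B-\Gamma)\log Q-2B\Lambda-1=k\eta-O(kb^{-1/3}).$$
Since $b^{-1/3}\asymp(\log k)^{-1/9}$, it follows that $\log(M\bar N^k/\Lambda)\ge kh(s)-E_k$.
\end{proof}

\subsection{Proof of Proposition \ref{fine}}

\subsubsection{Representation of $X$}
Consider one cell, and for the moment number its positions $0,\dots,j$. Put $Y=\sum_{i=0}^jN^iW_i$, with the convention $0^0=1$. Let $e_0,\dots,e_j$ be the standard basis of $\ZZ^{j+1}$. The fibers of $Y$ are the cosets of the lattice with basis
$$f_i=e_i-Ne_{i-1},\qquad1\le i\le j.$$
In each fiber fix a point $w(Y)$ of least sup norm, taking $w(Y)=Ye_0$ when $N=0$. Define integers $V_1,\dots,V_j$ by
$$(W_0,\dots,W_j)=w(Y)+\sum_{i=1}^jV_if_i.$$

If $N=0$, then $V_i=W_i$. If $N\ge2$, the first $j$ coordinates of $\sum V_if_i$ are $-NV_1$ and $V_i-NV_{i+1}$ for $1\le i<j$. It follows that $(N-1)\max|V_i|\le2\max|W_i|$. In both cases \eqref{eta} gives, for every $K>0$,
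\begin{equation}\label{Vbound}
\max_i|W_i|\le K\sqrt s\quad\Longrightarrow\quad\max_i|V_i|\le8K\Lambda^2.
\end{equation}

Now apply this decomposition to every cell. Since $z_i-Nz_{i-1}=y_i$,
\begin{equation}\label{rep}
X=F+\sum_iy_iV_i,
\end{equation}
where the sum runs over the positions that are not first in their cell, and $F$ is a function of the variables $Y$ of the cells. The pairs $(Y,V)$ of different cells are independent. Below, conditioning on $Y$ means conditioning on these variables for all cells involved.

\subsubsection{Rulers and blocks}
For a copy of the ruler, let $T=\sum_{i<J}2^iT^{(i)}$, where $T^{(i)}$ is the sum of the variables $V$ in its $i$-th cell.

\begin{lemma}\label{ruler}
We have $\Delta_x(T|Y)\le8/\Lambda$ for $|x|<2^J$.
\end{lemma}

\begin{proof}
If $N=0$, then $T^{(i)}$ has law $\nu_{Rs}$ and is independent of $Y$. If $N\ge2$, then $R=1$, and adding $f_1$ to $(W_0,W_1)$ preserves $Y$ and adds $1$ to $T^{(i)}$. By Lemma \ref{oneD}(i), $\Delta_1(T^{(i)}|Y)$ is at most $(Rs)^{-1/2}$ in the first case and $(N+1)s^{-1/2}$ in the second. Both are at most $2\Lambda^{-2}$. Now expand $|x|$ in binary.
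\end{proof}

\begin{lemma}\label{hash}
For a cell of length $b+1$, let $\delta(c)=D_p(c\cdot V|Y)$. The average of $\delta(c)$ over $c\in\{0,\dots,p-1\}^b$ is at most $2\Lambda^{-7}$.
\end{lemma}

\begin{proof}
Let $\TT$ be the set of $w\in\ZZ^{b+1}$ with
$$\max_i|w_i|\le\Lambda^4\sqrt s\qquad\text{and}\qquad\prod_i\nu_s(w_i)\le e^{-(b+1)h(s)+b^{2/3}}.$$
By Chebyshev's inequality and Lemma \ref{oneD}(ii),
$$\P(W\notin\TT)\le(b+1)\Lambda^{-8}+e^{-b^{1/3}/C}\le\Lambda^{-7}.$$
On $\TT$ we have $|Y|\le2\Lambda^4\sqrt s\,\bar N^b$, so $Y$ takes at most $9\Lambda^6\bar N^{b+1}$ values. By \eqref{Vbound} we also have $|V_i|\le8\Lambda^6<p/2$. Hence two distinct points of $\TT$ with the same $Y$ have distinct vectors $V$ modulo $p$. For uniform $c$, their values $c\cdot V$ agree modulo $p$ with probability exactly $1/p$.

Let $\mu_c(y,x)=\P(W\in\TT,\,Y=y,\,c\cdot V\equiv x\bmod p)$ and $\mu(y)=\P(W\in\TT,\,Y=y)$. When we expand the square below, only the diagonal terms survive, so
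$$\E_c\sum_{y,x}\Big(\mu_c(y,x)-\frac{\mu(y)}p\Big)^2\le\sum_{w\in\TT}\P(W=w)^2\le e^{-(b+1)h(s)+b^{2/3}}.$$
By Cauchy--Schwarz and the choice of $p$,
$$\E_c\,\delta(c)\le\Lambda^{-7}+\big(9\Lambda^6p\,e^{-(b+1)\eta+b^{2/3}}\big)^{1/2}\le\Lambda^{-7}+3\Lambda^3e^{-b^{2/3}}\le2\Lambda^{-7}.\qedhere$$
\end{proof}

Let $x_i$ be the entries of the $j$-th block before the replacement in Definition \ref{construction}(3). Put $A_j=\sum_ix_iV_i$, summing over that block.

\begin{lemma}\label{blocks}
We have $\sum_{j\le B}D_{q_j}(A_j|Y)=O(B/\Lambda)$.
\end{lemma}

\begin{proof}
Let $c=c(j)$. Then $A_j=H+QT$, where $H=\sum_{l<m}p^l\,c\cdot V^{(l)}$ comes from the first $m$ cells and $T$ comes from the ruler.

We have $D_Q(H|Y)\le m\delta(c)$, by induction on the number of cells. Indeed, write $H=c\cdot V^{(0)}+pH'$. Replacing $H'$ by an independent uniform variable modulo $p^{m-1}$ costs at most $(m-1)\delta(c)$. The distance that then remains is $\delta(c)$.

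By \eqref{Vbound} with $K=\Lambda^4$, we have $|H|\le8b\Lambda^6Q$ outside probability $m(b+1)\Lambda^{-8}\le1/\Lambda$. Apply Lemma \ref{carry} with modulus $Q$, with $Z=H\bmod Q$, $K=\Lambda^7$ and $u_0=0$. Its hypothesis (c) holds by Lemma \ref{ruler}. Since $q_j\le Q$, we get
$$D_{q_j}(A_j|Y)\le\max_{0\le x<Q}\Delta_x(A_j|Y)\le6\big(m\delta(c(j))+8/\Lambda\big).$$
Finally $p^b\le B$, so each seed occurs at most $2B/p^b$ times. Sum over $j$ and use Lemma \ref{hash}.
\end{proof}

\subsubsection{Conclusion}
Let $Z=\floor{M\{\sum_jA_j/q_j\}}$. By Lemmas \ref{crt} and \ref{blocks},
$$D_M(Z|Y)\le2^{-\Gamma}e^{O(B/\Lambda)}\le1/\Lambda.$$
Let $H_*=\sum y_iV_i$ and $S=\sum|V_i|$, where both sums run over all blocks. In block $j$ we have $0\le y_i<M$, and $y_i$ is congruent to $Mx_i/q_j$ modulo $M$ up to an error less than $1$. Therefore
$$H_*=Z+u_0+Mu_1\qquad\text{with integers }|u_0|\le S+1,\quad|u_1|\le2S+2.$$
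Outside probability $1/k$, all $|W_i|$ are at most $k\sqrt s$, and then $S\le8k^2\Lambda^2$ by \eqref{Vbound}.

By \eqref{rep}, $X=F+T_0+H_*+MT_1$, where $T_0$ and $T_1$ come from the two rulers in Definition \ref{construction}(2). Since $2^J\ge k^{2.7}$, Lemmas \ref{carry} and \ref{ruler} apply with $K=20k^2\Lambda^2$. They give $\Delta_x(X)\le48/\Lambda$ for $0\le x<M$. Lemma \ref{ruler}, applied to $T_1$, also gives $\Delta_{Mx}(X)\le8/\Lambda$ for $0\le x<2^J$. Subadditivity completes the proof. \qed

\subsection{Proof of Proposition \ref{coarse}}

Put $\Sigma=\sum_iy_i$ and $\beta=\sum_iN^{1-i}y_i$. Since $y_1=M$ and $R=1$,
$$M\le\beta\le\Sigma\le2^{J+2}M.$$
Also $\beta N^{i-1}-z_i=\sum_{j>i}N^{i-j}y_j$. So for digits $U_i\in\{0,\dots,N-1\}$ and $U=\sum_iU_iN^{i-1}$,
\begin{equation}\label{digits}
0\le\beta U-\sum_iU_iz_i\le\sum_jy_j(N-1)\sum_{i<j}N^{i-j}\le\Sigma.
\end{equation}

By Lemma \ref{oneD}(iv), $X$ is within total variation distance $k2^{-\floor{\Lambda^4/16}}\le1/\Lambda$ of a variable
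$$\tilde X=X''+\sum_iU_iz_i,$$
where the $U_i$ are independent uniform digits, independent of $X''$. Thus $U$ is uniform on $\{0,\dots,N^k-1\}$. Proposition \ref{fine} and subadditivity give $\Delta_y(\tilde X)=O(1/\Lambda)$ for $|y|\le2\Sigma$.

Let $0\le x\le MN^k/\Lambda$. Obtain a copy $\tilde X'$ of $\tilde X$ by replacing $U$ with $U+\floor{x/\beta}$ modulo $N^k$. The addition wraps around with probability at most $1/\Lambda$. When it does not, \eqref{digits} gives $|\tilde X'-\tilde X-x|\le\Sigma+\beta\le2\Sigma$. Lemma \ref{boot} now gives the result. \qed

\section{Abelian Groups of Bounded Rank}

\begin{prop}\label{abelian}
Let $A=\ZZ_{n_1}\oplus\cdots\oplus\ZZ_{n_r}$, with $n_1\le\cdots\le n_r$ and $r\asymp1$. Suppose that $s\gtrsim1$ and
$$kh(s)\ge\log|A|+4rE_k.$$
Then the $k$ generators constructed in the proof satisfy $d(ks)=o(1)$.
\end{prop}

When $h(s)$ is large, rounding the number of generators given to each factor loses too much entropy. We therefore share a few generators between factors. We first extend Theorem \ref{integers} to short lists. In this section $h=h(s)$ and $E=E_k$.

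\begin{lemma}\label{short}
There is $\delta_k\to0$ such that, for each $0\le j\le k$, an explicit $z^{(j)}\in\ZZ^j$ satisfies
$$\Delta_x\Big(\sum_{i\le j}z^{(j)}_iW_i\Big)\le\delta_k\qquad\text{for all integers }|x|\le e^{jh-E}.$$
\end{lemma}

\begin{proof}
For $j\ge\sqrt k$, use Theorem \ref{integers} and $E_j\le E$. For $j<\sqrt k$, let $N_0=\ceil{\sqrt s/k}$ and $z^{(j)}_i=N_0^{i-1}$. By Lemma \ref{oneD}(ii),
$$N_0^j\ge e^{jh-j(\log k+C)}>e^{jh-E}.$$
So $|x|=\sum_{i\le j}x_iN_0^{i-1}$ with $0\le x_i\le N_0-1<\sqrt s/k$. By Lemma \ref{oneD}(i), shifting each $W_i$ by $x_i$ costs at most $j/k\le k^{-1/2}$ in total.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
To \emph{devote $j$ generators} to $g\in A$ means to include $z_1^{(j)}g,\dots,z_j^{(j)}g$ in the list. We then call the elements $xg$ with $|x|\le e^{jh-E}$ \emph{cheap}. Translation by a cheap element changes the law of $X_{ks}$ by at most $\delta_k$. So it suffices to write every element of $A$ as a sum of at most $2r$ cheap elements. Let $e_1,\dots,e_r$ be the standard generators of $A$.

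\mn
\textbf{Regime: $h<3E$.} Devote $k_a=\ceil{(\log n_a+E)/h}$ generators to $e_a$ for each $a\le r$. This is possible because $\sum_ak_ah\le\log|A|+4rE\le kh$. Set any remaining generators to $0$. Every multiple of every $e_a$ is then cheap.

\mn
\textbf{Regime: $h\ge3E$.} For $a<r$ put
$$k_a=\floor{(\log n_a)/h},\qquad d_a=\ceil{e^{k_ah-E}},\qquad m_a=\ceil{n_a/d_a}.$$
Put $k_r=k-\sum_{a<r}(k_a+2)$. Since $n_r\ge|A|^{1/r}$, we have $k_r\ge k/r-2r\ge2$. Let $S=\floor{e^{2h-E}}$. As $d_a\le n_a$,
$$m_a\le2n_ae^{E-k_ah}\le2e^{h+E}\le S/2.$$
Define $R_0=\floor{e^{k_rh-E}}\ge S$ and, for $1\le a<r$,
$$\lambda_a=\floor{R_{a-1}/m_a},\qquad R_a=\lambda_aS.$$
By induction, $\lambda_a\ge1$ and $R_a\ge R_{a-1}S/(2m_a)\ge R_{a-1}$. Since $S/(2m_a)\ge e^{(k_a+2)h-2E}/(8n_a)$, we obtain
\begin{equation}\label{Rlast}
R_{r-1}\ge8^{-r}e^{kh-2rE}\,n_r/|A|\ge n_r.
\end{equation}

Devote $k_a$ generators to $e_a$ for each $a\le r$, and two generators to $d_ae_a+\lambda_ae_r$ for each $a<r$. We claim that, for $0\le a<r$, every element
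$$x_1e_1+\cdots+x_ae_a+xe_r\qquad\text{with }0\le x\le R_a$$
is a sum of $2a+1$ cheap elements. By \eqref{Rlast}, the case $a=r-1$ finishes the proof.

The claim is clear for $a=0$. For $a\ge1$, consider the $m_a$ consecutive integers $v\in(x/\lambda_a-m_a,\,x/\lambda_a]$. They all satisfy $|v|\le S$. Since $m_ad_a\ge n_a$, one of them has $x_a\equiv vd_a+v'\pmod{n_a}$ with $0\le v'<d_a$. Subtract the two cheap elements $v(d_ae_a+\lambda_ae_r)$ and $v'e_a$. The coefficient of $e_a$ becomes $0$, and that of $e_r$ becomes
$$x-v\lambda_a\in[0,m_a\lambda_a)\subseteq[0,R_{a-1}].$$
The claim follows by induction.
\end{proof}

\section{Nilpotent Groups}

In this section we prove Theorem \ref{main}. Write $t_0=ks_0=t_0(k,|\Gab|)$, and recall that $s_0\gtrsim1$.

\subsection{Lower Bound on Mixing Time}\label{lower}

We recall the argument of \cite{HOT,HH}. Let $s=(1-\ep)s_0$. By Lemma \ref{oneD}(iii), $kh(s)\le\log|\Gab|-ck$ for a constant $c>0$. By Lemma \ref{oneD}(ii) and Chebyshev's inequality, with probability $1-o(1)$ the vector $W$ takes a value whose probability is at least $e^{-kh(s)-ck/2}$. There are at most $|\Gab|e^{-ck/2}$ such values. For any list of generators, the projection of $X_{ks}$ to $\Gab$ is a function of $W$. Hence $d(ks)\to1$.

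\subsection{Upper Bound on Mixing Time}

Let $\gamma=(\log\log k)^{-1/2}$. Define $s$ by
$$h(s)=h(s_0)+\gamma,$$
and put $h=h(s)$ and $t=ks$. By Lemma \ref{oneD}(iii), $t/t_0\to1$. Since $d$ is non-increasing, it suffices to prove $d(t)=o(1)$. Note that $E_k\ll\gamma k$. For abelian $G$ we are therefore done by Proposition \ref{abelian}, so assume $L\ge2$.

\subsubsection{Regime: $k\le\log|\Gab|/(12\log\log|G|)$}
We use the following reduction, which sharpens \cite[Theorem 2]{HH}.

\begin{lemma}[{\cite[Theorem 2.3]{HHS}}]\label{reduction}
Let $\mu$ be a symmetric probability measure whose support generates a finite nilpotent group $G$ of step $L$. Let its projection $\mu_{\mathrm{ab}}$ to $\Gab$ have $m$ atoms, the smallest of mass $\mu_*$. Suppose that
$$m\le\frac{\log|\Gab|}{5\max\{\log\log|G|,L\}+\log(1/(m\mu_*))}.$$
Then, for fixed $\ep\in(0,1/2)$ and large $|G|$, the rate $1$ walks satisfy $t_{\mathrm{mix}}(\mu,\ep)\le t_{\mathrm{mix}}(\mu_{\mathrm{ab}},\ep/2)$.
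\end{lemma}

Take the generators of $\Gab$ given by Proposition \ref{abelian}, and lift each $(x_1,\dots,x_r)$ to $g_1^{x_1}\cdots g_r^{x_r}$. The lifts generate $G$, because their images generate $\Gab$. We have $m\le2k$ and $1/(m\mu_*)\le2k\le\log|G|$. So Lemma \ref{reduction} applies and gives $d(t)=o(1)$.

\subsubsection{Regime: $k>\log|\Gab|/(12\log\log|G|)$}
Write $n=|G|$. In this regime
$$kh\asymp\log n,\qquad1\lesssim h\lesssim\log\log n,\qquad\log k\asymp\log\log n,\qquad s\gtrsim e^{2h}.$$
Let $\CC_1=(g_1,\dots,g_r)$, and let $\CC_{\ell+1}$ be the list of all $[c,g_e]$ with $c\in\CC_\ell$ and $e\le r$. Then $\CC_\ell$ generates $G_\ell/G_{\ell+1}$. Let $\CC$ be the concatenation of $\CC_1,\dots,\CC_{L-1}$. Its length is bounded.

We use new parameters
$$J=16\ceil h^2,\qquad H=\Big\lfloor\frac{\gamma k}{2(|\CC|+r)\ceil hJ}\Big\rfloor,\qquad Q=H^{J/4},\qquad w=\Big\lceil\frac{\log n}{J\sqrt{\log k}}\Big\rceil.$$
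They satisfy
\begin{equation}\label{params}
H\asymp\frac{\gamma\log n}{J^2},\qquad w\ll HJ,\qquad\log Q\asymp J\log k,\qquad Q\ge(\log n)^3.
\end{equation}
For $j\le w$, take the $j$-th prime not dividing $n$, and let $q_j$ be its largest power not exceeding $Q$. That prime is at most $(\log n)^2\le Q$, so $q_j>\sqrt Q$. Let $\bar q_j\in[1,n]$ be the inverse of $q_j$ modulo $n$. Let $\mathcal A$ be the list of the $2w$ integers $\bar q_j$ and $\bar q_j+1$, $j\le w$.

\begin{definition}\label{aux}
The auxiliary generators form the following families.
\begin{enumerate}
\item For each $c\in\CC$, the family $F_c$ consists of the elements $c^a$, $a\in\mathcal A$, each repeated $\floor{HJ/(2w)}$ times.
\item For each $e\le r$ and $0\le l<J$, the family $F_{e,l}$ consists of the elements $g_e^{bH^l}$, $0\le b<H$.
\end{enumerate}
We call $a$ or $b$ the label of the generator.
\end{definition}

The number of auxiliary generators is $k'\le(|\CC|+r)HJ\le\gamma k/(2\ceil h)$. Hence
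$$(k-k')h\ge\log|\Gab|+\gamma k/2.$$
For the other $k-k'$ generators, apply Proposition \ref{abelian} with $k-k'$ in place of $k$, and lift as before. In $\Gab$ the auxiliary generators only add an independent term. So the projection of $X_t$ to $\Gab$ is within $o(1)$ of uniform.

For $2\le\ell\le L$ and $c\in\CC_{\ell-1}$, the map $x\mapsto[c,x]$ is a homomorphism from $G/G_{\ell+1}$ onto a central subgroup $K_c$. This subgroup is generated by $[c,g_1],\dots,[c,g_r]$.

\begin{prop}\label{central}
Let $2\le\ell\le L$ and $c\in\CC_{\ell-1}$. Let $\bar X$ be the image of $X_t$ in $G/G_{\ell+1}$, and let $\zeta_c$ be an independent uniform element of $K_c$. Then $\dtv(\bar X\zeta_c,\bar X)=o(1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} given Proposition \ref{central}]
Let $\ep_\ell$ be the distance from uniform of the image of $X_t$ in $G/G_{\ell+1}$. We have seen that $\ep_1=o(1)$. For $\ell\ge2$, the product $\zeta$ of independent variables $\zeta_c$, $c\in\CC_{\ell-1}$, is uniform on $G_\ell/G_{\ell+1}$. So $\bar X\zeta$ is at distance $\ep_{\ell-1}$ from uniform, and
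$$\ep_\ell\le\ep_{\ell-1}+\sum_{c\in\CC_{\ell-1}}\dtv(\bar X\zeta_c,\bar X)=\ep_{\ell-1}+o(1).$$
Hence $d(t)=\ep_L=o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{central}}

\subsubsection{An arithmetic estimate}
Let $\varphi(\theta)=\min\{1,(2Q^4\|\theta\|)^{-1}\}$. If $b$ is uniform on $H^J=Q^4$ consecutive integers, then $|\E e^{2\pi i\theta b}|\le\varphi(\theta)$. For $\alpha\in\frac1n\ZZ/\ZZ$ define
$$\Psi(\alpha)=\sup_{\theta\in\RR}\frac1{2w}\sum_{a\in\mathcal A}\varphi(\alpha a-\theta).$$

\begin{lemma}\label{spread}
If $\alpha\ne0$ has order at most $Q$, then $\Psi(\alpha)\le2/3$. If $\alpha$ has order greater than $Q$, then $\Psi(\alpha)=O((\log k)^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\delta=Q^{-3}$. Terms with $\|\alpha a-\theta\|>\delta$ contribute at most $1/Q$ in total.

In the first case $\|\alpha\|\ge1/Q>2\delta$. So for each $j$, at most one of $a=\bar q_j$ and $a=\bar q_j+1$ has $\|\alpha a-\theta\|\le\delta$. Thus $\Psi(\alpha)\le1/2+1/Q\le2/3$.

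In the second case, fix $\theta$ and let $I=\{j:\|\alpha\bar q_j-\theta\|\le\delta\}$. We claim that
\begin{equation}\label{Ibound}
|I|\le\max\{1,\ 2\log n/\log Q\}.
\end{equation}
Multiplying by $q_j$ gives $\|\alpha-q_j\theta\|\le Q\delta$ for $j\in I$. Suppose that $I$ contains distinct indices $j_1$ and $j_2$. Then $v=q_{j_1}-q_{j_2}$ satisfies $0<|v|\le Q$ and $\|v\theta\|\le2Q\delta$. Hence $\|v\alpha\bar q_j\|\le3Q\delta$ for every $j\in I$.

Modulo $1$, write $v\alpha\equiv x/n$ with $|x|\le n/2$, and $v\alpha\bar q_j\equiv x_j/n$ with $|x_j|\le3Q\delta n$. Here $x\ne0$, because the order of $\alpha$ exceeds $Q$. We have $q_jx_j\equiv x\pmod n$ and $|q_jx_j|\le3n/Q<n/2$. Therefore $q_jx_j=x$. So the pairwise coprime numbers $q_j>\sqrt Q$, $j\in I$, all divide $x$. This proves \eqref{Ibound}.

The labels $\bar q_j+1$ are handled by replacing $\theta$ with $\theta-\alpha$. By \eqref{params} and the choice of $w$, the right side of \eqref{Ibound} is $O(w/\sqrt{\log k})$, and the lemma follows.
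\end{proof}

\subsubsection{Representation of $\bar X$}
We select some steps of the walk, in successive rounds. In a \emph{round of type $e$} we wait for a step from $F_c$, then for a step from $F_{e,0}$, then for one from $F_{e,1}$, and so on up to $F_{e,J-1}$. These $J+1$ steps are selected. Put
$$u=\floor{sH/(4rJ)},\qquad U=ru.$$
Perform $u$ rounds of each of the types $1,\dots,r$, and let $e(i)$ be the type of the $i$-th round. Since $s\gtrsim e^{2h}\gtrsim J^3$, \eqref{params} gives
\begin{equation}\label{rounds}
u\gtrsim\gamma\log n,\qquad w=o(u),\qquad\log Q=o(u).
\end{equation}
The total duration of the rounds is a sum of $U(J+1)$ independent exponential variables, each of mean at most $k/H$. Its mean is at most $t/2$, and its variance is at most $tk/H=o(t^2)$. So all rounds end before time $t$ with probability $1-o(1)$. We work on this event.

Let $\FF$ record the times and signs of all steps, the family of each auxiliary step, and the generator used at each unselected step. Given $\FF$, the labels of the selected steps are independent and uniform. We condition on $\FF$ from now on.

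Let $a_i$ be the label, multiplied by its sign, of the selected step from $F_c$ in round $i$. Put $S_i=a_1+\cdots+a_i$. In $G/G_{\ell+1}$ we have
$$\bar X=x_0c^{a_1}x_1c^{a_2}\cdots c^{a_U}x_U,$$
where $x_0,\dots,x_U$ are the products of the other steps. Since $c^ax=xc^a[c,x]^a$,
\begin{equation}\label{omega}
\bar X=x_0x_1\cdots x_U\,c^{S_U}\,\Omega,\qquad\text{where }\Omega=\prod_{i=1}^U[c,x_i]^{S_i}\in K_c.
\end{equation}
The only selected steps in $x_i$ are the $J$ other steps of round $i$. Therefore
$$[c,x_i]=\kappa_i\,[c,g_{e(i)}]^{b_i},$$
where $\kappa_i$ is determined by $\FF$, and $b_i=\sum_{l<J}\pm b_{i,l}H^l$ is formed from their labels. Whatever the signs, $b_i$ is uniform on $H^J$ consecutive integers and determines these labels. So $b=(b_1,\dots,b_U)$ determines $x_0,\dots,x_U$, and it is independent of $(a_1,\dots,a_U)$.

\subsubsection{Conclusion}
Let $\tau(b)$ be the total variation distance between $(S_U,\Omega)$ and $(S_U,\zeta_c)$, given $b$. By \eqref{omega}, it suffices to show that $\E\tau(b)=o(1)$, uniformly in $\FF$.

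There are at most $4w$ possible signed labels. So by \eqref{rounds}, $S_U$ takes at most $\binom{U+4w}{4w}=e^{o(u)}$ values. Define $S_i'$ and $\Omega'$ using an independent copy of $(a_i)$ and the same $b$. By Cauchy--Schwarz and Parseval's identity on $K_c$,
$$4\tau(b)^2\le e^{o(u)}\sum_{\chi\ne1}\E\big[\chi(\Omega)\overline{\chi(\Omega')}\,\mathbf 1\{S_U=S_U'\}\,\big|\,b\big],$$
where $\chi$ ranges over the characters of $K_c$.

Write $\chi([c,g_e])=\exp(2\pi i\alpha_e)$ with $\alpha_e\in\frac1n\ZZ/\ZZ$. The vector $(\alpha_1,\dots,\alpha_r)$ determines $\chi$. We now average over $b$ first. The factors involving $\kappa_i$ do not depend on $b$ and have modulus $1$. So the averaged term of $\chi$ has modulus at most
$$\E\prod_{i=1}^U\varphi\big(\alpha_{e(i)}(S_i-S'_i)\big)\le\prod_{e=1}^r\Psi(\alpha_e)^u.$$
For this inequality, fix the primed labels and integrate out $a_U,a_{U-1},\dots,a_1$ in turn. Since $\Psi(0)=1$, we obtain
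\begin{equation}\label{final}
4\,\E\tau(b)^2\le e^{o(u)}\Big(\Big(1+\sum_{\alpha\ne0}\Psi(\alpha)^u\Big)^r-1\Big).
\end{equation}

At most $Q^2$ elements $\alpha$ have order at most $Q$. By Lemma \ref{spread},
$$\sum_{\alpha\ne0}\Psi(\alpha)^u\le Q^2(2/3)^u+n(\log k)^{-u/3}\le e^{-u/3}.$$
In the last step we used \eqref{rounds}, which gives $u\log\log k\gtrsim\sqrt{\log\log k}\,\log n$. Hence the right side of \eqref{final} tends to $0$. This proves Proposition \ref{central}, and with it Theorem \ref{main}. \qed

\begin{remark}\label{computation}
All primes used are bounded by a polynomial in $\log|G|$, and all exponents have polynomially many digits. The real parameters are needed only approximately. The proofs are unchanged if $s$ is a rational number with $h(s)-h(s_0)\in[\gamma,2\gamma]$, if $h(s)$ is replaced by a number in $[h(s)-1/\log k,\,h(s)]$, if $E$ is replaced by a number in $[E_k,2E_k]$, and if $p$ is replaced by a prime within a bounded factor of it. The entropy can be computed to this accuracy by direct summation when $s\le k$, and from its Gaussian asymptotics when $s>k$. Taking the replacements for $h(s)$ and $E$ to be rational multiples of $\log2$, with denominators $O(\log k)$, reduces the exponentials in Proposition \ref{abelian} to integer roots. The generators can therefore be computed in time polynomial in $\log|G|$.
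\end{remark}

\begin{thebibliography}{99}

\bibitem{AIKPS} M. Ajtai, H. Iwaniec, J. Koml\'os, J. Pintz and E. Szemer\'edi. Construction of a thin set with small Fourier coefficients. \emph{Bull. London Math. Soc.} 22 (1990), 583--590.

\bibitem{BHS} G. Blachar, J. Hermon and J. Salez. Cutoff on abelian groups. arXiv:2611.23180, 2026.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Moderate growth and random walk on finite groups. \emph{Geom. Funct. Anal.} 4 (1994), 1--36.

\bibitem{Forney} G. D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{GRS} O. Goldreich, D. Ron and M. Sudan. Chinese remaindering with errors. \emph{IEEE Trans. Inform. Theory} 46 (2000), 1330--1338.

\bibitem{HH} J. Hermon and X. Huang. Cutoff for random Cayley graphs of nilpotent groups. arXiv:2403.12355, 2024.

\bibitem{HHS} J. Hermon, X. Huang and J. Salez. Cutoff for random walks on nilpotent groups. arXiv:2610.35561, 2026.

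\bibitem{HOT} J. Hermon and S. Olesker-Taylor. Cutoff for almost all random walks on Abelian groups. \emph{J. Eur. Math. Soc.} 28 (2026), 1913--1977.

\bibitem{HOTsupp} J. Hermon and S. Olesker-Taylor. Supplementary material for random Cayley graphs project. arXiv:1810.05130.

\bibitem{Hough} R. Hough. Mixing and cut-off in cycle walks. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{ILL} R. Impagliazzo, L. Levin and M. Luby. Pseudo-random generation from one-way functions. \emph{Proc. 21st ACM Symposium on Theory of Computing} (1989), 12--24.

\bibitem{Justesen} J. Justesen. A class of constructive asymptotically good algeb
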